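\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\IP}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\kg}{\mathcal G}
\newcommand{\kl}{\mathcal L}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\ku}{\mathcal U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}

\title{The double Kodaira fibrations with signature four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

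\begin{abstract}
The signature of a Kodaira fibration is a positive multiple of $4$. We classify the surfaces of signature $4$ that carry two Kodaira fibrations, with no assumption on the degree, branching or monodromy of the map to the product of the bases. They are non-Galois covers of degree $8$ of the square of a curve of genus $2$, branched over the diagonal, and they form exactly seven irreducible families of dimension $3$.

As a consequence, a double Kodaira fibration which is a Galois cover never has signature $4$. It has signature at least $16$ if the group is different from $\IZ/2$ or the branch divisor consists of graphs, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A surface bundle over a surface has signature zero if its monodromy is trivial in homology \cite{CHS}. The first bundles of non-zero signature were found by Kodaira \cite{Kod} and Atiyah \cite{Ati} among algebraic surfaces.

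\begin{defin}
A \emph{Kodaira fibration} is a non-isotrivial holomorphic submersion with connected fibres from a compact complex surface to a curve. A \emph{double Kodaira fibration} is a finite map $f=(f_1,f_2)\colon S\to B_1\times B_2$ such that $f_1$ and $f_2$ are Kodaira fibrations. It is \emph{double \'etale} if its branch divisor is \'etale over both factors, and of \emph{graph type} if this divisor consists of disjoint graphs of maps $B_1\to B_2$.
\end{defin}

The base of a Kodaira fibration has genus at least $2$, and the signature $\sigma(S)$ is a positive multiple of $4$ (see \cite{Mey} and \cite[\S1]{LLR}). Differentiable surface bundles of signature $4$ exist \cite{Mey, EKKOS}, while the smallest holomorphic examples in \cite{BDS, BD, LLR, PS} have signature $16$.

Lee, L\"onne and Rollenske \cite{LLR} began the classification of double Kodaira fibrations of small signature, by making the tautological construction of \cite{CR} effective. They restrict to Galois covers, where the signature bounds the degree. For signature $4$ they find sixteen numerical types, of which six remain undecided \cite[Table~2]{LLR}. Building on \cite{CP}, Polizzi and Sabatino \cite{PS} treated Galois covers of $C\times C$ branched over the diagonal. They proved that the group has order at least $32$, so that $\sigma\geq16$, and that the extra-special groups of order $32$ occur when $C$ has genus $2$.

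In this paper we complete the classification in signature $4$, for all double Kodaira fibrations. Let $2^{1+4}_+$ be the central product of two dihedral groups of order $8$, and let $z$ be its central involution.

\begin{thm}\label{thm: main}
Up to isomorphism, the double Kodaira fibrations of signature $4$ are exactly the maps
\[S=\tilde S/W\longrightarrow C\times C,\]
where $C$ is a curve of genus $2$, $\tilde S\to C\times C$ is a connected Galois cover with group $2^{1+4}_+$, branched exactly over the diagonal with local monodromy $z$, and $W$ is a subgroup of order $4$ not containing $z$.

In particular they are double \'etale, of degree $8$ and not Galois. Both fibrations have fibre genus $11$, and $c_1^2=92$, $c_2=40$, $q=4$, $p_g=14$.
\end{thm}

\begin{thm}\label{thm: moduli}
For each curve $C$ of genus $2$ there are exactly $11520$ such covers of $C\times C$. The surfaces of Theorem \ref{thm: main} make up exactly seven connected components of the moduli space of surfaces of general type. Each of them is irreducible of dimension $3$.
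\end{thm}

The surfaces $\tilde S$ are those of \cite{PS}, and lowering the signature by dividing out a free action is suggested in \cite[\S3.4]{LLR}. That the quotients have signature $4$ is thus a simple observation. The content of Theorem \ref{thm: main} is that there are no others. It settles the six open cases of \cite{LLR} in the negative: no virtual Kodaira fibration of virtual signature $4$ is realisable, since a realisation would give, after Stein factorisation, a Galois double Kodaira fibration. For Galois covers we can say more.

\begin{thm}\label{thm: Galois}
Let $f\colon S\to B_1\times B_2$ be a double Kodaira fibration which is a Galois cover with group $G$. Then $\sigma(S)\geq 8$. If $G\not\cong\IZ/2$, or if $S$ is of graph type, then $\sigma(S)\geq16$.
\end{thm}

The bound $16$ is attained in both cases \cite{PS, LLR}. We cannot decide whether there is a double cover of signature $8$ or $12$ which is not of graph type.

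The main difficulty in Theorem \ref{thm: main} is that the signature controls the ramification of $f$, but not obviously its degree. In Section \ref{sect: vanishing} we prove a vanishing theorem, which rests on Keel's observation \cite[\S3]{Keel} that the bundle $\mathrm{pr}_2^*K_C(\Delta)$ on $C\times C$ is trivial on the diagonal $\Delta$ but not near it. The vanishing produces a bundle of rank $2$ on a threefold, whose third Chern class bounds the degree. Two of the three remaining cases are excluded in Section \ref{sect: branch}, and the last one is analysed in Section \ref{sect: monodromy}. Theorem \ref{thm: Galois} is proved in Section \ref{sect: Galois}.

\section{Notation and formulas}

Let $f\colon S\to X=B_1\times B_2$ be a double Kodaira fibration of degree $N$. We write $p_i\colon X\to B_i$ for the projections, $b_i$ for the genus of $B_i$, $F_i$ for a fibre of $f_i$ and $K_i=f_i^*K_{B_i}$. If $R$ is the ramification divisor of $f$, then
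\[K_S=K_1+K_2+R,\qquad K_1K_2=4N(b_1-1)(b_2-1).\]
The divisor $R$ restricts on each $F_1$ to the ramification divisor of $F_1\to B_2$, and similarly for $F_2$. So it contains no fibre, and $k_i=RF_i$ is even.

\begin{lem}\label{lem: formulas}
We have $RK_1=RK_2$. Calling this number $\rho$,
\[\rho=2(b_i-1)k_i\in4\IZ,\qquad c_2(S)=K_1K_2+\rho,\qquad 3\sigma(S)=2\rho+R^2.\]
\end{lem}
\begin{proof}
The Euler number is multiplicative, so $c_2(S)=K_SK_i=K_1K_2+RK_i$ for $i=1,2$. Now use $3\sigma=K_S^2-2c_2$.
\end{proof}

Let $\eta_i\in H^2(X;\IZ)$ be the class of a fibre of $p_i$. A divisor $Z$ of degree $d_i$ over $B_i$ has class $d_2\eta_1+d_1\eta_2+\lambda$ with $\lambda\in H^1(B_1)\otimes H^1(B_2)$. The component $\lambda$ corresponds to a homomorphism $T\colon H^1(B_2;\IZ)\to H^1(B_1;\IZ)$. If $T^\dagger$ is its adjoint for the cup products, then
\begin{equation}\label{eq: square}
Z^2=2d_1d_2+\lambda^2=2d_1d_2-\tr(T^\dagger T).
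\end{equation}
For a smooth curve $Z$ with components $Z_j$ put $\chi(Z)=\sum_j(g(Z_j)-1)$. If $Z\subset X$ is \'etale over both factors, adjunction gives $Z^2=-2\chi(Z)$.

We call a vector bundle \emph{unitary} if it comes from a unitary representation of the fundamental group. On a compact curve these are the polystable bundles of degree $0$, and their holomorphic sections are flat \cite{NS}. A subsheaf of such a bundle has degree at most $0$, and it is unitary if its degree is $0$.

We also use some classical facts on Jacobians.

\begin{lem}\label{lem: Jacobian}
Let $(J,\Theta)$ be the Jacobian of a curve $B$ of genus at least $2$.
\begin{enumerate}
\item Every elliptic curve $E\subset J$ satisfies $E\Theta\geq2$, and the only Rosati-symmetric idempotents of $J$ are $0$ and $1$.
\item If $g(B)=2$, no class $Q\in\NS(J)$ satisfies $Q\Theta=1$ and $Q^2\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
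The number $E\Theta$ is the degree of the map $B\to E$ dual to the inclusion. A non-trivial symmetric idempotent would split $(J,\Theta)$, but $\Theta$ is irreducible. In (2) the Hodge index theorem gives $Q^2=0$. A primitive class of square zero and positive degree on an abelian surface is the class of an elliptic curve, so (1) applies.
\end{proof}

\section{A vanishing theorem in signature four}\label{sect: vanishing}

Throughout this section we assume $\sigma(S)=4$.

\subsection{Numerical restrictions}

\begin{prop}\label{prop: numerical}
We have $\rho=8$, and $R$ is reduced, smooth and \'etale over $B_1$ and $B_2$. Each component $R_j$ satisfies $K_1R_j=K_2R_j=-2R_j^2$.
\end{prop}
\begin{proof}
Write $R=\sum m_jR_j$, which is non-zero by Lemma \ref{lem: formulas}. The numbers $K_iR_j$ are positive and even. Put
\[x_j=\tfrac12(K_1+K_2)R_j,\qquad \mu_j=\min_iK_iR_j\leq x_j,\qquad c_j=(R-m_jR_j)R_j\geq0,\]
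so that $\sum m_jx_j=\rho$. By the Hurwitz formula, $\delta_j=2p_a(R_j)-2-\max_iK_iR_j$ is non-negative. Adjunction reads $(m_j+1)R_j^2+c_j=\delta_j-\mu_j$, that is,
\begin{equation}\label{eq: RRj}
RR_j=\frac{m_j(\delta_j-\mu_j)+c_j}{m_j+1}.
\end{equation}
Hence $RR_j>-x_j$, so $R^2>-\rho$ and $12=2\rho+R^2>\rho$. Thus $\rho$ is $4$ or $8$.

If $\rho=4$ then $R^2=4$. The Hodge index theorem for $R$ and $K_1+K_2$ gives $K_1K_2\leq8$, so $N=2$. Then $R$ is reduced on each $F_1$, hence \'etale over $B_1$, and $(K_S+R)R=K_1R=4$. But $(K_S+R)R=2\rho+2R^2=16$.

So $\rho=8$ and $R^2=-4$. We claim that $RR_j\geq-x_j/2$ for all $j$. For $m_j=1$ this is clear from \eqref{eq: RRj}. If $\mu_j=2$, then \eqref{eq: RRj} gives $RR_j>-2$, so $RR_j\geq-1$. In the remaining case $m_jx_j\leq8$ forces $m_j=2$ and $\mu_j=x_j=4$, so $RR_j\geq-8/3$ and hence $RR_j\geq-2$. Since $\sum m_jRR_j=-\frac12\sum m_jx_j$, we get
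\[RR_j=-x_j/2\quad\text{for all }j.\]
If $m_j=1$ this means $\delta_j=c_j=0$ and $\mu_j=x_j$. So $R_j$ is smooth, \'etale over both curves and disjoint from the other components.

Let $R'$ be the sum of the terms $m_jR_j$ with $m_j\geq2$, and suppose $R_1$ is one of its components. Note that all $x_j$ are even. As $\sum m_jx_j=8$, either $R'=m_1R_1$ or $R'=2R_1+2R_2$. If $x_1=2$ then $R'R_1=-1$, which is impossible because $R'$ is divisible. If $x_1=4$ then $R=2R_1$, so $R_1^2=-1$ and $K_SR_1=6$, which contradicts adjunction. Hence $R'=0$.
\end{proof}

\subsection{Set-up and statement}

Let $Y\to X$ be the \'etale cover corresponding to the subgroup $f_*\pi_1(S)$, and let $m$ be its degree. Then $f$ factors over $Y$, and the trace of $S\to Y$ gives a splitting $f_*\ko_S=\ke_0\oplus\ke$, where $\ke_0$ is the direct image of $\ko_Y$. We put
\[\kt=\ke^\vee,\qquad n=\operatorname{rk}\kt=N-m>0,\qquad D=f_*R.\]
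Here $D$ is a cycle and may have multiple components. Duality identifies $f_*\ko_S(R)$ with $(f_*\ko_S)^\vee$, and the inclusion of $f_*\ko_S$ is given by the trace form. For this form $\ke_0$ and $\ke$ are orthogonal, and it is perfect on $\ke_0$. Hence $f_*\ko_S(R)=\ke_0\oplus\kt$, and we have an exact sequence
\begin{equation}\label{eq: sequence}
0\to\ke\to\kt\to f_*\ko_R(R)\to0.
\end{equation}
In particular $2c_1(\kt)=[D]$. By Riemann--Roch on $X$,
\[\chi(\ko_S)=\tfrac14K_1K_2+\tfrac12\rho+\ch_2(\ke).\]
Comparing with $\chi(\ko_S)=\frac14(\sigma+c_2)=\frac14K_1K_2+3$ we obtain
\begin{equation}\label{eq: ch}
\ch(\kt)=n+\tfrac12[D]-\eta_1\eta_2.
\end{equation}

Let $J=\Pic^{b_2-1}(B_2)$. We use the same letter for $\xi\in J$ and for its pullbacks to $X$ and $S$.

\begin{thm}\label{thm: vanishing}
For all $t\in B_1$ and all $\xi\in J$ we have $H^1(\{t\}\times B_2,\kt\otimes\xi)=0$.
\end{thm}

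The idea is that the total direct image of $\kt\otimes\xi$ on $B_1$ has degree $-1$. Two negativity statements will show that this leaves no room for $H^1$.

\subsection{Proof of the vanishing}

The first statement is a variant of the ampleness of Tschirnhausen bundles on curves \cite[\S2]{PeSo}.

\begin{lem}\label{lem: negative}
For $y\in B_2$, every non-zero subsheaf of $\ke|_{B_1\times\{y\}}$ has negative degree.
\end{lem}
\begin{proof}
Let $F\subset S$ and $F'\subset Y$ be the fibres over $y$. Both are connected, and their fundamental groups are the kernels of the maps from $\pi_1(S)$ and $\pi_1(Y)$ to $\pi_1(B_2)$. As $\pi_1(S)\to\pi_1(Y)$ is surjective, so is $\pi_1(F)\to\pi_1(F')$.

If the claim fails, there is a stable subsheaf $V\subset\ke|_{B_1\times\{y\}}\subset f_{1*}\ko_F$ with $\deg V\geq0$. The inclusion corresponds to a non-zero section of the semistable bundle $f_1^*V^\vee$ on $F$. Hence $\deg V=0$ and $V$ is unitary. The section is then flat, so it descends to $F'$. This means that $V$ lies in $\ke_0$, a contradiction.
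\end{proof}

The second statement is where Keel's observation enters.

\begin{lem}\label{lem: Keel}
Let $V$ be a unitary bundle on $S$ and let $\xi\in J$. Then every global section of $V\otimes\xi\otimes\ko_S(R)$ vanishes along $R$.
\end{lem}
\begin{proof}
Twisting $V$, we may assume $\xi^2=K_{B_2}$. Put $P=\xi\otimes\ko_S(R)$, and suppose that a section $s$ of $V\otimes P$ is not identically zero on a component $Z$ of $R$.

Both maps $Z\to B_i$ are unramified coverings. So on a tubular neighbourhood $U$ of $Z$ the map $f$ lifts to $h\colon U\to Z\times Z$, restricting to the diagonal embedding on $Z$. Its ramification divisor is $Z$, so in suitable local coordinates $h(x,w)=(x,x+w^2)$. We may therefore take $U$ to be a double cover of a tubular neighbourhood of the diagonal $\Delta$, branched along $\Delta$. Then
\[P^2|_U=h^*\kl,\qquad \kl=\mathrm{pr}_2^*K_Z\otimes\ko(\Delta),\]
and $\kl|_\Delta$ is trivial. Hence there is a unitary line bundle $\epsilon$ on $U$, of order at most $2$, such that $\epsilon\otimes P$ is trivial on $Z$.

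Write $V\otimes P=(V\otimes\epsilon)\otimes(\epsilon\otimes P)$. Then $s|_Z$ is the product of a non-zero flat section $v$ of $V\otimes\epsilon$ and a trivialisation of $\epsilon\otimes P$. The flat section $v$ extends to $U$. Projecting $s$ orthogonally onto $v$ gives a holomorphic section of $\epsilon\otimes P$ on $U$ without zeros on $Z$. The trace of its square is a section of $\kl$ without zeros on $\Delta$. So $\kl$ is trivial near $\Delta$.

Exchanging the factors, we find $\mathrm{pr}_1^*K_Z\cong\ko(-\Delta)\cong\mathrm{pr}_2^*K_Z$ near $\Delta$. After scaling, this isomorphism is the identity on $\Delta$. Its restriction to the first order neighbourhood of $\Delta$ is then a holomorphic connection on $K_Z$. This is impossible, because $\deg K_Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: vanishing}]
Put $\xi'=K_{B_2}\otimes\xi^{-1}\in J$ and
\[\ka_\xi=p_{1*}(\ke\otimes\xi),\qquad \kg_\xi=p_{1*}(\kt\otimes\xi),\qquad \ku_\xi=f_{1*}(\ko_R(R)\otimes\xi).\]
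By Proposition \ref{prop: numerical}, $\ko_R(R)\otimes\xi$ has degree $0$ on every component of $R$, and $R\to B_1$ is \'etale. So $\ku_\xi$ is unitary. By \eqref{eq: sequence} it contains $\kg_\xi/\ka_\xi$, whence
\begin{equation}\label{eq: upper}
\deg\kg_\xi\leq\deg\ka_\xi.
\end{equation}
Evaluation at sufficiently many points of $B_2$ embeds $\ka_\xi$ in a sum of bundles $\ke|_{B_1\times\{y\}}$. By Lemma \ref{lem: negative}, either $\ka_\xi=0$ or $\deg\ka_\xi\leq-1$.

Since $\ch(\xi)\operatorname{td}(B_2)=1$, Grothendieck--Riemann--Roch and \eqref{eq: ch} show that $Rp_{1*}(\kt\otimes\xi)$ has rank $k_1/2>0$ and degree $-1$. In particular $\kg_\xi\neq0$. By relative duality, $R^1p_{1*}(\kt\otimes\xi)$ is the sum of $\ka_{\xi'}^\vee$ and a torsion sheaf, say of length $\ell_\xi$. Therefore
\begin{equation}\label{eq: degree}
\deg\kg_\xi=-1+\ell_\xi-\deg\ka_{\xi'}.
\end{equation}
Together with \eqref{eq: upper} this gives $\deg\ka_\xi+\deg\ka_{\xi'}\geq-1$. So one of $\ka_\xi$ and $\ka_{\xi'}$ vanishes.

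Suppose $\ka_\xi=0$, so that $\kg_\xi\subset\ku_\xi$. If $\deg\kg_\xi=0$, then $\kg_\xi$ is unitary. The evaluation map is then a section of $f_1^*\kg_\xi^\vee\otimes\xi\otimes\ko_S(R)$ which does not vanish along $R$, contradicting Lemma \ref{lem: Keel}. Hence $\deg\kg_\xi\leq-1$, and \eqref{eq: degree} forces $\ell_\xi=0$ and $\ka_{\xi'}=0$.

The same holds with $\xi$ and $\xi'$ exchanged. So in any case $\ka_\xi=\ka_{\xi'}=0$ and $\ell_\xi=0$. Thus $R^1p_{1*}(\kt\otimes\xi)=0$, and the claim follows by base change.
\end{proof}

\subsection{Bounding the degree}

\begin{prop}\label{prop: Chern}
We have $b_1=b_2=2$ and $D^2=-8n$.
\end{prop}
\begin{proof}
Choose a Poincar\'e bundle $\mathcal P$ on $B_2\times J$ with class $(b_2-1)\eta_2+\gamma$, where $\gamma\in H^1(B_2)\otimes H^1(J)$. Then $\gamma^2=-2\eta_2\Theta$ \cite[Ch.~VIII, \S2]{ACGH}. Let $\pi\colon X\times J\to B_1\times J$ be the projection. By Theorem \ref{thm: vanishing}, $\kg=\pi_*(\kt\otimes\mathcal P)$ is a vector bundle of rank $k_1/2=2/(b_1-1)$, and there is no higher direct image.

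Write $L=\frac12[D]=\frac{k_2}2\eta_1+\frac{k_1}2\eta_2+\lambda$ and $\delta=\pi_*(\lambda\gamma)\in H^1(B_1)\otimes H^1(J)$. Then
\begin{align*}
\ch(\kg)&=\pi_*\big((n+L-\eta_1\eta_2)(1+\gamma-\eta_2\Theta)\big)\\
&=\tfrac{k_1}2+(\delta-\eta_1-n\Theta)-\tfrac{k_2}2\eta_1\Theta.
\end{align*}
On $\{t\}\times J$ the total Chern class of $\kg$ is therefore $\exp(-n\Theta)$. So $c_{b_2}(\kg)\neq0$, and the rank is at least $b_2$. This forces $b_1=b_2=2$ and $k_1=k_2=4$.

Now $\kg$ has rank $2$ on a threefold, so $c_3(\kg)=0$. The class $\Theta$ is represented by $B_2\subset J$, and $\delta$ restricts to $\pm\lambda$ on $B_1\times B_2$. Hence $\delta^2\Theta=\lambda^2=L^2-8$. Using $\eta_1\Theta^2=2$ we find
\[c_1(\kg)^3=-6n^2-3n(L^2-8),\qquad c_1(\kg)\ch_2(\kg)=4n,\qquad \ch_3(\kg)=0.\]
By Newton's formula,
\[0=c_3(\kg)=\tfrac16c_1^3-c_1\ch_2+2\ch_3=-n\big(n+\tfrac12L^2\big).\]
Thus $D^2=4L^2=-8n$.
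\end{proof}

\begin{cor}\label{cor: three cases}
We have $m\in\{1,2,4\}$. The branch divisor $Z\subset X$ of $f$ is smooth and \'etale of degree $4/m$ over both factors, and $S\to Y$ is a double cover branched over the full preimage of $Z$.
\end{cor}
\begin{proof}
Write $D=\sum n_jD_j$ and let $\nu=\max n_j$. Each $D_j$ is dominated by a curve which is \'etale over the two genus $2$ curves $B_i$. So $D_j$ has the same degree $d_j$ over both, and its normalisation is \'etale over both, of genus $d_j+1$. By adjunction $D_j^2\geq-2d_j$, with equality only if $D_j$ is smooth. Since $\sum n_jd_j=4$,
\[-8n=D^2\geq\sum n_j^2D_j^2\geq-2\sum n_j^2d_j\geq-8\nu.\]
Over a general point of $D_j$ there are $n_j$ ramification points, so $\nu\leq N/2$. As $m$ is a proper divisor of $N$, also $N/2\leq N-m=n$. So we have equality everywhere. This means that the $D_j$ are smooth and disjoint, and that $n_j=m=N/2$ for all $j$.
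\end{proof}

\section{Branch divisors in a product of curves of genus two}\label{sect: branch}

In this section we exclude $m=2$ and $m=1$. Let $B_1$ and $B_2$ have genus $2$, and let $Z\subset X$ be smooth and \'etale of degree $d$ over both, with associated homomorphism $T$.

Let now $J=\Pic^0(B_2)$. We identify $H^2(J;\IZ)\cong H_2(J;\IZ)$ with the alternating forms on $H^1(J;\IZ)=H^1(B_2;\IZ)$. A map $\varphi$ from a curve to $J$ then has the class $[\varphi](\alpha,\beta)=\int\varphi^*\alpha\cup\varphi^*\beta$, and $\Theta$ is the cup product $\langle\ ,\ \rangle$. Consider
\[Q(\alpha,\beta)=d^2\langle\alpha,\beta\rangle-\langle T\alpha,T\beta\rangle.\]
Choose a connected \'etale cover $\tilde B\to B_1$, say of degree $e$, over which $Z$ splits into disjoint graphs of maps $x_1,\dots,x_d\colon\tilde B\to B_2$. These maps are \'etale of degree $e$. Expanding the left-hand side shows
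\begin{equation}\label{eq: differences}
\sum_{i<j}[x_i-x_j]=eQ,
\end{equation}
so $Q$ is a nef class in $\NS(J)$. From \eqref{eq: square} and $Z^2=-2d$ we get
\[Q\Theta=2d^2-\tfrac12\tr(T^\dagger T)=d^2-d.\]

\begin{prop}\label{prop: m=2}
If $d=2$, the pullback of $Z$ to an \'etale double cover of $X$ is never divisible by $2$.
\end{prop}
\begin{proof}
Otherwise the Gysin sequence gives $[Z]=u\cup v$ in $H^2(X;\IF_2)$, for some $u=u_1+u_2$ and $v=v_1+v_2$ with $u_i,v_i\in H^1(B_i;\IF_2)$. The image of $T$ modulo $2$ lies in the span of $u_1$ and $v_1$, and $u_1\cup v_1=0$ because $d$ is even. Hence $Q$ is divisible by $2$. The class $Q/2$ contradicts Lemma \ref{lem: Jacobian}.
\end{proof}

\begin{prop}\label{prop: m=1}
If $d=4$, then $Z$ is not divisible by $2$.
\end{prop}
\begin{proof}
Suppose $\ko(Z)=\kl^2$. Then $T$ is even, so $Q_0=Q/4$ is an integral nef class with $Q_0\Theta=3$. The Hodge index theorem gives $Q_0^2\leq4$. If equality held, then $Q_0-\Theta$ would contradict Lemma \ref{lem: Jacobian}. So $Q_0^2\leq2$.

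Let $\hat Z\to B_1$ be the \'etale cover of degree $6$, possibly disconnected, whose fibre over $t$ consists of the two-element subsets $\{x,y\}$ of $Z_t\subset B_2$. Define
\[\varphi\colon\hat Z\to J,\qquad \varphi(t,\{x,y\})=\ko(x+y)\otimes\kl_t^{-1}.\]
Passing to the complementary subset changes the sign of $\varphi$. Over $\tilde B$ we thus get six maps $\pm\varphi_2,\pm\varphi_3,\pm\varphi_4$, where $\varphi_j$ belongs to $\{x_1,x_j\}$. For $\{j,k,l\}=\{2,3,4\}$ they satisfy
\begin{equation}\label{eq: phi}
\varphi_j-\varphi_k=x_j-x_k,\qquad\varphi_j+\varphi_k=x_1-x_l.
\end{equation}
So \eqref{eq: differences} gives $eQ=4\sum[\varphi_j]$, that is, $[\varphi]=2Q_0$. No $\varphi_j$ is constant. Indeed, $2\varphi_j=x_1+x_j-x_k-x_l$, and the corresponding combination of graphs in $\tilde B\times B_2$ has degree zero over both factors and negative square. By \eqref{eq: square} it acts non-trivially on cohomology.

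If the cycle $\varphi_*\hat Z$ were reduced, adjunction would give $4Q_0^2\geq2\chi(\hat Z)=12$, which is false. So $\varphi_*\hat Z=2C_0+C_1$ with $C_0$ an irreducible curve and $C_1\geq0$. The classes $[C_0]$ and $Q_0-[C_0]$ are integral and nef, and their degrees add up to $3$. By Lemma \ref{lem: Jacobian} neither has degree $1$, so $C_0\Theta=3$ and $C_1=0$.

Thus the image of $\varphi$ is a single curve $C_0=-C_0$ with $C_0^2\leq2$. Such a curve in an abelian surface is smooth of genus $1$ or $2$, and all its holomorphic $1$-forms come from $J$. They are anti-invariant under $-1$, so $C_0/\pm1\cong\IP^1$. The two non-constant maps $\tilde B\to\IP^1$ induced by $\varphi_2$ and $\varphi_3$ must agree at some point. There $\varphi_2=\pm\varphi_3$, so $x_2=x_3$ or $x_1=x_4$ by \eqref{eq: phi}. This contradicts the disjointness of the graphs.
\end{proof}

\section{Computing monodromies: the seven families}\label{sect: monodromy}

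By Corollary \ref{cor: three cases} and Section \ref{sect: branch}, signature $4$ forces $m=4$. The branch divisor is then the graph of an isomorphism, so we may assume that it is the diagonal $\Delta$ in $X=C\times C$, with $C$ of genus $2$.

\subsection{The monodromy group}

Let $H=H_1(C;\IF_2)$, with intersection form $\alpha\cdot\beta$. The group $\Pi=\pi_1(X\setminus\Delta,(x_0,y_0))$ is generated by the subgroups $\Pi_1$ and $\Pi_2$ of loops in $C\times\{y_0\}$ and in $\{x_0\}\times C$. Both contain a meridian of $\Delta$. Suppose a homomorphism $\Phi$ on $\Pi$ sends the meridians to a central involution $z$. Counting the intersections of the torus $\alpha\times\beta$ with $\Delta$ gives
\begin{equation}\label{eq: commutator}
[\Phi(\alpha),\Phi(\beta)]=z^{\alpha\cdot\beta}\qquad(\alpha\in\Pi_1,\ \beta\in\Pi_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\sigma(S)=4$ and let $\Phi\colon\Pi\twoheadrightarrow G$ be the monodromy of $f$. The eight sheets come in four pairs, and a meridian exchanges the two sheets of every pair. So $G$ is a group of signed permutation matrices of size $4$, and the meridians map to $z=-1$.

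Choose one element of $\Pi_2$ in each class of $H$. By \eqref{eq: commutator} their images are eigenvectors for conjugation by $\Phi(\Pi_1)$, with $16$ different characters. Hence they form a basis of the matrix algebra, and every simultaneous eigenvector in $G$ is one of them up to sign. It follows that $\Phi(\Pi_2)/\pm1\cong H$, and by symmetry $\Phi(\Pi_1)/\pm1\cong H$. As this quotient is abelian, the elements of $\Phi(\Pi_1)$ are simultaneous eigenvectors as well. Thus $G=\Phi(\Pi_1)=\Phi(\Pi_2)$ has order $32$. It spans the matrix algebra, so its centre is $\pm1$ and it is extra-special.

The stabiliser $W$ of a sheet has order $4$ and does not contain $z$. Its image in $G/\langle z\rangle$ is a plane on which the quadratic form $g\mapsto g^2$ vanishes. Therefore $G\cong2^{1+4}_+$, and $S$ has the stated form.

Conversely, let $\tilde S$ and $W$ be as in the theorem, with monodromy $\Phi$. By \eqref{eq: commutator} the two induced maps $H\to G/\langle z\rangle$ are injective, so $\Phi(\Pi_i)=G$. Hence both projections $\tilde S\to C$ are submersions with connected fibres. The only non-trivial element with fixed points is $z$, so $W$ acts freely and the same holds for $S=\tilde S/W$. From $2R=f^*\Delta$ we get $\rho=8$ and $R^2=-4$. Lemma \ref{lem: formulas} gives $\sigma=4$ and $c_2=40$. In particular the fibrations are not isotrivial, the fibres have genus $11$, and $c_1^2=92$.

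It remains to show $q(S)=4$, which gives $p_g=14$. Since $S\to Y$ is a double cover branched over the preimage of $\Delta$, we have $\kt\cong\ke(\Delta)$. Theorem \ref{thm: vanishing} and Serre duality then give $H^0(\{t\}\times C,\kt)=0$ for all $t$. So $H^0(X,\kt\otimes p_1^*K_C)=0$, and by symmetry $H^0(X,\kt\otimes\Omega_X)=0$. As $\Omega_S\subset f^*\Omega_X(R)$, we obtain
\[4\leq q(S)\leq h^0(X,\ke_0\otimes\Omega_X)=q(Y).\]
The cover $Y\to X$ has group $G/\langle W,z\rangle\cong(\IZ/2)^2$. Each of its non-trivial characters is non-trivial on both factors of $\pi_1(X)$, so $q(Y)=4$ by the K\"unneth formula.
\end{proof}

\subsection{Counting the covers}

Let $G=2^{1+4}_+$ and $V=G/\langle z\rangle$, with the quadratic form given by squares and the symplectic form $\omega$ given by commutators. Recall that every isometry of $V$ lifts to an automorphism of $G$, and that the automorphisms acting trivially on $V$ are inner.

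Call an endomorphism $\Omega$ of $H$ \emph{admissible} if $\Omega^2+\Omega+1=0$ and $\Omega\alpha\cdot\alpha=0$ for all $\alpha$. It is then self-adjoint. The number $1920$ below is already in \cite{PS}, but we need a description that shows the action of the mapping class group.

\begin{prop}\label{prop: count}
The set of isomorphism classes of covers $\tilde S\to C\times C$ as in Theorem \ref{thm: main} maps onto the set of pairs $(\Omega,q)$, where $\Omega$ is admissible and $q$ is a quadratic refinement of the intersection form with Arf invariant $0$. Each fibre is a torsor under $H$. There are $12\cdot10\cdot16=1920$ classes.
\end{prop}
\begin{proof}
A monodromy $\Phi$ induces two isomorphisms $a_1,a_2\colon H\to V$. Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be a symplectic basis of $H$. By \eqref{eq: commutator} and the relation in $\Pi_i$ expressing the meridian as a product of commutators,
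\begin{equation}\label{eq: conditions}
\omega(a_1\alpha,a_2\beta)=\alpha\cdot\beta,\qquad \omega(a_i\alpha_1,a_i\beta_1)+\omega(a_i\alpha_2,a_i\beta_2)=1.
\end{equation}
Conversely, \eqref{eq: conditions} says that the class of the extension $G\to V$ pulls back to $[\Delta]\neq0$ in $H^2(X;\IF_2)$. It vanishes on $X\setminus\Delta$, so $(a_1,a_2)$ lifts to $\Pi$. No lift factors over $\pi_1(X)$, so the meridians map to $z$. The lifts form a torsor under $H^1(X\setminus\Delta;\IF_2)=H\oplus H$, where $(h_1,h_2)$ multiplies $\Phi(\alpha)$ by $z^{h_i\cdot\alpha}$ for $\alpha\in\Pi_i$.

Put $\Omega=a_1^{-1}a_2$. Then $\Omega\alpha\cdot\beta=\omega(a_2\alpha,a_2\beta)$ is alternating. Every endomorphism with this property has the form
\[\Omega=\begin{pmatrix}A&sE\\ tE&A^T\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad s,t\in\IF_2,\]
and satisfies $\Omega^2+(\tr A)\Omega+(\det A+st)=0$. The second condition in \eqref{eq: conditions} for $i=2$ says $\tr A=1$. In particular $\Omega\neq1$, and since $\Omega$ is invertible, $\det A+st=1$. These two equations characterise the admissible $\Omega$, and they have $12$ solutions.

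Now $a_1+a_2=a_1\Omega^2$ is an isomorphism, which we use to identify $V$ with $H$. Then $a_1=\Omega$ and $a_2=\Omega^2$, the form $\omega$ is the intersection form, and the quadratic form becomes one of its $10$ refinements $q$ of Arf invariant $0$. Conversely, \eqref{eq: conditions} holds for every pair $(\Omega,q)$, because $\Omega^2$ is admissible too. Finally, the inner automorphisms act on the lifts by the elements $(\Omega c,\Omega^2c)$, $c\in H$. These form the kernel of
\begin{equation}\label{eq: quotient}
H\oplus H\to H,\qquad(h_1,h_2)\mapsto\Omega^2h_1+\Omega h_2,
\end{equation}
which gives the torsor structure.
\end{proof}

The nine non-zero vectors with $q=0$ form a $3\times3$ grid. Its rows and columns are the six planes on which $q$ vanishes. Each plane lifts to four subgroups $W$, and these are conjugate. So there are $6\cdot1920=11520$ covers $S\to C\times C$.

\subsection{The action of the mapping class group}

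The group $\Mod(C)$ acts on these covers through the diagonal action of diffeomorphisms on $C\times C$.

An admissible $\Omega$ makes $H$ a plane over $\IF_4$, and the intersection form is the trace of a symplectic form over $\IF_4$. So the stabiliser of $\Omega$ in $\mathrm{Sp}(H)$ is $\mathrm{SL}_2(\IF_4)$. It has index $12$, so all admissible $\Omega$ are conjugate.

The form $q$ is additive on each of the five $\IF_4$-lines, and it takes the value $1$ six times. Hence it vanishes on exactly two lines $\ell_1,\ell_2$, and these determine $q$. They are two rows of the grid. The third row $M$ contains one non-zero vector of each of the other three lines. It follows that $\mathrm{Sp}(H)$ is transitive on the $120$ pairs $(\Omega,q)$. The stabiliser of a pair is the group $\Sigma\cong S_3$ of monomial matrices in $\mathrm{SL}_2(\IF_4)$.

\begin{prop}\label{prop: orbits}
The group $\Mod(C)$ has exactly seven orbits on the $11520$ covers, with lengths as in Table \ref{tab: orbits}. Each orbit is preserved by exchanging the factors of $C\times C$.
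\end{prop}

\begin{table}[ht]
\caption{The seven families of signature $4$}\label{tab: orbits}
\begin{tabular}{lcc}
\toprule
image of $W$ in $H$ & $\tilde S$ in the orbit of length $480$ & $\tilde S$ in the orbit of length $1440$\\
\midrule
$M$ & $480$ & $1440$\\
$\ell_1$ or $\ell_2$ & $960$ & $2880$\\
a column & $1440$ & $1440$ and $2880$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The braid group on six strands surjects onto $\Mod(C)$, and the kernel of $\Mod(C)\to\mathrm{Sp}(H)\cong S_6$ is the image of the pure braid group. So this kernel is generated by squares of Dehn twists along non-separating curves $\alpha$.

Such a square inserts $\alpha^{\pm2}$ into a loop at each crossing with $\alpha$. In $\Pi_i$ the inserted loop has the central image $z^{q(a_i\alpha)}$. So the square acts on the lifts by $(q(\Omega\alpha)\alpha,\,q(\Omega^2\alpha)\alpha)$. By \eqref{eq: quotient} it translates the torsor over $(\Omega,q)$ by
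\[q(\Omega\alpha)\,\Omega^2\alpha+q(\Omega^2\alpha)\,\Omega\alpha.\]
This is zero if $\alpha\in\ell_1\cup\ell_2$. Otherwise $\alpha\in\{v,\Omega v,\Omega^2v\}$ for a unique non-zero $v\in M$, and in all three cases the expression equals $v$. So the kernel acts by the translations in $M$.

Let $\mathbb A$ be the quotient of the torsor by $M$, an affine plane over $\IF_2$. We have to count the orbits of $\Sigma$ on the product of $\mathbb A$ with the set of six planes. An element of order $3$ in $\Sigma$ fixes no non-zero vector of $H$, hence none of $M$ or $H/M$. So it has exactly one fixed point in $\mathbb A$, and it permutes the three columns cyclically. The involutions of $\Sigma$ exchange $\ell_1$ and $\ell_2$. Thus $\Sigma$ has orbits of lengths $1,3$ on $\mathbb A$ and of lengths $1,2,3$ on the planes. On the product the lengths are $1,2,3$ and $3,6,3,6$. Multiplying by $120\cdot|M|=480$ gives the table.

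The exchange of the factors commutes with $\Mod(C)$. It replaces $\Omega$ by $\Omega^2$ and fixes $q$ and the image of $W$, so it preserves the rows of the table. It preserves lengths of orbits, both for $\tilde S$ and for $S$, and hence it preserves each orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: moduli}]
Since $q(S)=4$, the space $H^0(S,\Omega_S)$ is the sum of the two pullbacks of $H^0(C,K_C)$. These summands are the only planes on which the wedge product vanishes. So $f_1$ and $f_2$ are the only fibrations of $S$ over curves of genus at least $2$. Hence $S$ determines $C$ and, by Proposition \ref{prop: orbits}, one of the seven orbits.

Being a double Kodaira fibration depends only on the homotopy type of a compact complex surface \cite[Prop.~2.5]{CR}, so our surfaces fill out connected components of the moduli space. Fibrations over curves of genus at least $2$ extend over small deformations of the surface, by the theorem of Siu and Beauville (see \cite{Cat}). So a family of our surfaces is locally a family of covers, and the orbit is locally constant.

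Conversely, every cover extends to a family over the Teichm\"uller space of genus $2$, and this family contains all surfaces belonging to the same orbit. Therefore each orbit gives one connected component, which is irreducible of dimension $3$.
\end{proof}

\section{Galois covers with small signature}\label{sect: Galois}

In this section we prove Theorem \ref{thm: Galois}. Let $f$ be Galois with group $G$. By Theorem \ref{thm: main} we have $\sigma\neq4$, so we assume $\sigma\in\{8,12\}$.

The group $G$ acts faithfully on every fibre of $f_1$ and of $f_2$. Linearising the stabilisers shows that the reduced ramification divisor and the branch divisor $Z$ are smooth and \'etale over both factors. If $r_j$ is the ramification index along $R_j$, adjunction gives $K_iR_j=-r_jR_j^2$. By Lemma \ref{lem: formulas},
\begin{equation}\label{eq: Galois signature}
3\sigma=\sum_j(r_j^2-1)(-R_j^2)=2|G|\sum_r\Big(1-\frac1{r^2}\Big)\chi(Z_r),
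\end{equation}
where $Z_r$ is the part of $Z$ with index $r$.

We will use Theorem \ref{thm: main} in the following form.

\begin{lem}\label{lem: not even}
Let $X'\to X$ be an \'etale cover of degree at most $3$ over which $f$ factors. Let $Z'\subset X'$ be a smooth curve, \'etale over $B_1$ and $B_2$, with $0<\chi(Z')<8$. Then $Z'$ is not divisible by $2$.
\end{lem}
\begin{proof}
A double cover branched over $Z'$ would be a double Kodaira fibration of degree at most $6$ and signature $\chi(Z')$. This signature would have to be $4$.
\end{proof}

\subsection{Restrictions on the group}

\begin{prop}
If $\sigma\in\{8,12\}$, then $G\cong\IZ/2$.
\end{prop}
\begin{proof}
\emph{Step 1: all indices are $2$.}
Note that $r_jR_j^2$ is even. So the contribution of $R_j$ to $3\sigma\leq36$ is a positive multiple of $3$, $16$, $15$, $48$, $35$ for $r_j=2,3,4,5,6$, and it is at least $48$ for $r_j\geq7$. The sum is divisible by $3$, which leaves $r_j\in\{2,4\}$. Now \eqref{eq: Galois signature} reads
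\[8\sigma=|G|\big(4\chi(Z_2)+5\chi(Z_4)\big).\]
If $Z_4\neq0$, then $4$ divides $|G|$, so the bracket divides $16$ or $24$. The only solution is $G=\IZ/4$ with $\chi(Z_2)=1$ and $\chi(Z_4)=4$. The intermediate double cover is then branched exactly over $Z_4$, contradicting Lemma \ref{lem: not even}. Hence $Z=Z_2$ and $2\sigma=|G|\chi(Z)$.

\emph{Step 2: reduction to two cases.}
If $\chi(Z)=1$, then $Z$ is the diagonal in the square of a curve of genus $2$. A finite quotient of the fundamental group of its complement in which the meridian survives has order at least $32$ \cite[Main Theorem]{PS}, so $\sigma\geq16$.

So if $|G|>2$, then $4\leq|G|\leq12$ and $2\leq\chi(Z)\leq6$. By Lemma \ref{lem: not even}, the local monodromies lie in every subgroup of index $2$, that is, in the subgroup generated by the squares. For a group of order at most $12$ other than $A_4$, this subgroup contains at most one involution.

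\emph{Step 3: $G=A_4$.}
Here $\chi(Z)=2$. The quotient $X'$ of $S$ by the Klein group is an \'etale triple cover of $X$. The preimage of $Z$ in $X'$ splits into three parts according to the local monodromy. They are permuted cyclically, so each has $\chi=2$. The quotient of $S$ by an involution is a double cover of $X'$ branched over two of them, contradicting Lemma \ref{lem: not even}.

\emph{Step 4: all local monodromies equal a central involution $z$.}
The group $G/\langle z\rangle$ is a quotient of $\pi_1(X)$ onto which both commuting factors surject, so it is abelian. On a closed oriented surface mapping to $X$, the parity of the intersection number with $Z$ is given by the product of commutators in $G$ of a standard system of generators. If $G$ is abelian, $Z$ is therefore divisible by $2$, contradicting Lemma \ref{lem: not even}.

Otherwise $G/\langle z\rangle\cong(\IZ/2)^2$ and $\chi(Z)\leq3$. Moreover $[Z]=u\cup v$ modulo $2$, where $u$ and $v$ are two distinct non-trivial characters of $G/\langle z\rangle$. Lifting $u$ and $v$ to integral classes shows $Z^2\equiv0\bmod4$, so $\chi(Z)=2$. On the double cover defined by $u$, the preimage of $Z$ is divisible by $2$ and has $\chi=4$. This again contradicts Lemma \ref{lem: not even}.
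\end{proof}

\subsection{Double covers of graph type}

The following completes the proof of Theorem \ref{thm: Galois}.

\begin{prop}
If $G=\IZ/2$ and $\sigma\in\{8,12\}$, then $S$ is not of graph type.
\end{prop}
\begin{proof}
Suppose $Z$ consists of the disjoint graphs of \'etale maps $x_1,\dots,x_d\colon B_1\to B_2$. Then $d$ is even and $\sigma=d(b_1-1)$. If $b_1=2$, the $x_i$ send a Weierstrass point to $d$ distinct Weierstrass points, so $\sigma=d\leq6$. Hence $b_1\geq3$.

\emph{Step 1: reduction to six automorphisms in genus $3$.}
Choose signs $\epsilon_i$ with $\sum\epsilon_i=0$. As $Z$ is divisible by $2$,
\[\psi=\tfrac12\sum\epsilon_ix_{i*}\colon J(B_1)\to J(B_2)\]
is a homomorphism. The corresponding divisor class has degree $0$ over both factors and square $-\sigma/2$. By \eqref{eq: square}, $A=\psi^\dagger\psi$ has trace $\sigma/4\in\{2,3\}$ on the tangent space of $J(B_1)$. Its characteristic polynomial there is integral, and its eigenvalues are non-negative.

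If $A$ had rank $1$, the image of $\psi$ would be an elliptic curve $E$. The trace would be $\deg(B_1\to E)\cdot E\Theta$, which is at least $4$ by Lemma \ref{lem: Jacobian}. So the non-zero eigenvalues are
\[(1,1),\qquad(1,2),\qquad\tfrac12(3\pm\sqrt5)\qquad\text{or}\qquad(1,1,1).\]
Accordingly $A$, $2A-A^2$, $3A-A^2$ or $A$ is a non-zero symmetric idempotent, which has to be the identity. Since $b_1\geq3$, only the last case is possible. So $A=1$, $b_1=b_2=3$ and $d=6$, and we may take the $x_i$ to be automorphisms of one curve $B$.

\emph{Step 2: $B$ is not hyperelliptic.}
Suppose it is. The homomorphism $\sum x_{i*}$ is even, so it kills the $2$-torsion. For any two Weierstrass points $w,w'$, the divisors $\sum x_i(w)$ and $\sum x_i(w')$ are therefore linearly equivalent. Each consists of six of the eight Weierstrass points, so they are equal. But then $x_1$ maps eight points into a set of six.

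\emph{Step 3: conclusion.}
For $i\neq j$ the automorphism $g=x_i^{-1}x_j$ has no fixed points. It is not an involution, since an \'etale double cover of a curve of genus $2$ is hyperelliptic. By \cite[Appendix~A]{LLR}, $g$ has order $4$ and $B/\langle g\rangle$ is elliptic, with two branch points of index $2$. Then $B/\langle g^2\rangle$ is elliptic too. So on the tangent space of $J(B)$ we have $g_*+g_*^{-1}=2P_{ij}$, where $P_{ij}$ is an orthogonal projection of rank $1$.

The equation $A=1$ becomes $\sum_{i<j}\epsilon_i\epsilon_jP_{ij}=-1$. Averaging over the signs with $\epsilon_1+\epsilon_2=\epsilon_3+\epsilon_4=\epsilon_5+\epsilon_6=0$ gives
\[P_{12}+P_{34}+P_{56}=1,\]
and the same holds after any permutation of the indices. Hence $P_{ij}P_{kl}=0$ for disjoint pairs, and $E_{ij}=P_{ik}-P_{jk}$ does not depend on $k\notin\{i,j\}$. Now
\[E_{12}E_{34}=(P_{15}-P_{25})(P_{36}-P_{46})=0,\qquad E_{12}+E_{34}=P_{13}-P_{24}\neq0.\]
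Each $E_{ij}$ is a Hermitian $3\times3$ matrix of trace zero, so it is zero or has rank at least $2$. Therefore exactly one of $E_{12}$ and $E_{34}$ vanishes. By symmetry this holds for any two of $E_{12}$, $E_{34}$, $E_{56}$, which is impossible.
\end{proof}

\end{document}
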